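\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label=(\alph*)}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\PY}{\overline{\mathcal{C}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\indec}{indec}
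\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Cluster categories for infinite marked surfaces]{Cluster categories for infinite marked surfaces: Categorifying tagged triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Çanakçı, Kalck and Pressland identified the triangulations of a completed infinity-gon, a disc whose marked points have finitely many two-sided accumulation points, with the weak cluster-tilting subcategories of an extriangulated category.

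In this paper, we treat compact oriented surfaces with boundary, of any genus, with punctures, and with an arbitrary set of boundary marked points. We construct a $2$-Calabi--Yau extriangulated category whose indecomposable rigid objects are the tagged arcs. If the set of marked points is closed, then its weak cluster-tilting subcategories are in bijection with tagged triangulations, and its cluster-tilting subcategories with fan triangulations. We classify both kinds of subcategory without this hypothesis too, determine exactly when the first bijection holds, and characterise mutability.
\end{abstract}
\maketitle

\section{Introduction}

Let $\overline{\MM}_n$ be a closed set of marked points on the boundary of a disc $\mathbb{D}$, with $n$ accumulation points, all two-sided. Çanakçı, Kalck and Pressland \cite{CKP} equipped Paquette--Yıldırım's category $\PY_n$ of arcs in $(\mathbb{D},\overline{\MM}_n)$ \cite{PY} with an extriangulated structure $\EE_{\cD^\perp}$. Their main theorem is a bijection between its weak cluster-tilting subcategories and triangulations, under which cluster-tilting subcategories correspond to fan triangulations. They showed that dimensions of extension spaces are symmetric, and suggested that this comes from a functorial $2$-Calabi--Yau duality \cite[Rem.~3.25]{CKP}.

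The motivating combinatorics is available much more generally. Çanakçı and Felikson \cite{CF} define infinite rank cluster algebras for surfaces of any genus with finitely many accumulation points. On the categorical side, discs with discrete sets of marked points are treated in \cite{IT,GHJ}, and certain infinitely marked once-punctured discs in \cite{ITD,MRZ}. For general surfaces with boundary, Qiu and Zhou \cite{QZ} match tagged triangulations with cluster-tilting objects when there are finitely many marked points.

In this paper, we remove both the restriction to discs and all restrictions on accumulation. Throughout, $\KK$ is an algebraically closed field of characteristic different from $2$. We fix a compact connected oriented surface $\Sf$ with non-empty boundary, and a finite set $\PP$ of punctures in its interior. The set $\MM\subseteq\partial\Sf$ of marked points is \emph{any} subset which meets each boundary component and, to avoid degenerate cases, has at least four points. It may be a Cantor set, for example, or all of $\partial\Sf$. By an \emph{arc} we mean a tagged arc in the sense of \cite[\S7]{FST}, and a \emph{triangulation} is a maximal set of pairwise compatible arcs.

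\begin{mainthm}[Theorems~\ref{t:CY}, \ref{t:rigid} and \ref{t:compare}]\label{m:cat}
There is a Hom-finite Krull--Schmidt extriangulated category $\cC=\cC(\Sf,\MM)$ with the following properties.
\begin{enumerate}
\item There is a bifunctorial isomorphism $\EE(X,Y)\cong\mathrm{D}\EE(Y,X)$.
\item There is a bijection $\gamma\mapsto X_\gamma$ from arcs to indecomposable rigid objects, and $\dim\EE(X_\gamma,X_\delta)$ is the intersection number of $\gamma$ and $\delta$.
\item For $(\mathbb{D},\overline{\MM}_n)$, it is equivalent to the extriangulated category $(\PY_n,\EE_{\cD^\perp})$.
\end{enumerate}
\end{mainthm}

In particular, the duality suggested in \cite{CKP} exists. To state the main result, call a simple closed curve in $\Sf\setminus\PP$ \emph{essential} if it does not bound a disc with at most one puncture; it may be parallel to the boundary. A set of arcs is \emph{filling} if each essential curve crosses one of them. We call $\MM$ \emph{complete} if its preimage in the universal cover of each boundary circle is a Dedekind complete ordered set. Every closed subset of $\partial\Sf$ is complete.

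\begin{mainthm}[Theorems~\ref{t:wct} and \ref{t:complete}]\label{m:wct}
The map $\cT\mapsto\indec\cT$ is a bijection from weak cluster-tilting subcategories of $\cC$ to filling triangulations of $(\Sf,\MM)$. It is a bijection onto the set of all triangulations if and only if $\MM$ is complete or $\Sf$ is a disc with at most one puncture.
\end{mainthm}

Thus \cite[Thm.~1]{CKP} extends to every closed set of marked points on $\Sf$, which includes the setting of Çanakçı--Felikson.

In Section~\ref{s:ff} we turn to functorial finiteness. We call $\TT$ a \emph{fan triangulation} if, for each arc $\gamma$, some finite subset of $\MM\cup\PP$ contains an end of every arc of $\TT$ crossing $\gamma$. For completed infinity-gons this is the notion of \cite[\S4]{CKP}. For general $\MM$ there is a second condition. Roughly speaking, $\TT$ is \emph{gapless} if, as one end of an arc slides between two marked points, the positions at which it lies in $\TT$ include a first and a last (Definition~\ref{d:gapless}).

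\begin{mainthm}[Theorem~\ref{t:ct}]\label{m:ct}
The bijection of Theorem~\ref{m:wct} takes the cluster-tilting subcategories of $\cC$ onto the gapless fan triangulations. If $\MM$ is complete, then every triangulation is gapless.
\end{mainthm}

Finally, mutability is detected by a single approximation.

\begin{mainthm}[Theorem~\ref{t:mut}]
A weak cluster-tilting subcategory $\cT\subseteq\cC$ is mutable at an indecomposable object if and only if this object has a left approximation by the rest of $\cT$ which is an inflation.
\end{mainthm}

The category $\cC$ is built from an equivariant version of Igusa--Todorov's matrix factorisations over cyclically ordered sets \cite{IT}; see also \cite{DyK}. We treat punctures as cone points of order two, an idea used in \cite{ITD,AP}. The extriangulated structure is the kernel of a boundary functor, and the $2$-Calabi--Yau property comes from a duality relative to the boundary. Here we follow the approach of Christ \cite{Christ} for unpunctured surfaces with finitely many marked points. Our classification of rigid objects is deduced from that of Qiu and Zhou.

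\section{Extriangulated structures on matrix factorisations}

We begin by unrolling the boundary. Regard the punctures as cone points of order two. By uniformisation, $\Sf=\widetilde{\Sf}/G$, where $G$ is a Fuchsian group without parabolic elements and $\widetilde{\Sf}$ is the closed disc minus the limit set of $G$. This limit set is nowhere dense in the circle. The action of $G$ is properly discontinuous on $\widetilde{\Sf}$ and free on $\partial\widetilde{\Sf}$.

Identify the circle with $\RR/\ZZ$, and let $\hG$ be the group of all lifts of elements of $G$ to increasing homeomorphisms of $\RR$. It contains the central element $t\colon x\mapsto x-1$. For $N\subseteq\partial\Sf$, write $\widehat{N}\subseteq\RR$ for its preimage. Then $\hG$ acts freely on $\widehat{N}$, with quotient $N$.

\begin{defn}
Let $\cP$ be the category of finite direct sums of objects $P_x$, for $x\in\widehat{\partial\Sf}$, where
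\[\cP(P_x,P_y)=\KK\{g\in\hG: gx\leq y\}\subseteq\KK\hG\]
and composition is multiplication. Let $\cJ$ be the ideal defined by the strict inequalities $gx<y$. A \emph{matrix factorisation} is a pair $(U,d)$ with $U\in\cP$ and $d\in\cP(U,U)$ satisfying $d^2=t$.
\end{defn}

Matrix factorisations form a dg category. The morphisms $(U,d)\to(U',d')$ of any degree $n$ are the elements of $\cP(U,U')$, with differential $f\mapsto d'f-(-1)^nfd$. This dg category has shifts $\Sigma(U,d)=(U,-d)$ and the usual cones, so its homotopy category is triangulated. So is the idempotent completion $\cH$ of the homotopy category \cite{BS}. We write $\cH^\circ(X,Y)$ for the degree zero cohomology of the subcomplex of morphisms in $\cJ$. This extends to a bifunctor on $\cH$, cohomological in each variable.

Transposing matrices and inverting group elements identifies $\cH^{\mathrm{op}}$ with the category defined by the opposite orientation of $\Sf$. This preserves $\cJ$ and the explicit objects defined below, and is what we use when arguing dually.

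A \emph{chord} is a pair $c=(x,y)$ in $\widehat{\partial\Sf}$ with $x<y<x+1$. It defines the matrix factorisation
\[A_c=A(x,y)=(P_x\oplus P_y,\dd),\qquad \dd=\begin{pmatrix}0&t\\1&0\end{pmatrix},\]
and $\Sigma A_c\cong A_c$. For $y=x$ or $y=x+1$, the same formula gives a zero object of $\cH$.

The matrices $g$ and $g\dd$, for $g\in\hG$, form a group $\Pi$, whose elements we call \emph{monomials}. It acts on chords by $g(x,y)=(gx,gy)$ and $\dd(x,y)=(y-1,x)$. Put $c^\dagger=\dd^{-1}c=(y,x+1)$. We write $c\leq c'$ for the componentwise order, and $c\ll c'$ if both inequalities are strict. A monomial $\pi$ defines a morphism $A_c\to A_{c'}$ exactly when $\pi c\leq c'$.

For $X=(U,d)$, put $U(x)=\cP(P_x,U)$ and $U^\circ(x)=\cJ(P_x,U)$. These spaces of column vectors decrease with $x$, are preserved by $d$, and satisfy $tU(x)=U(x+1)$ and $tU^\circ(x)=U^\circ(x+1)$.

\begin{lem}\label{l:hom}
\begin{enumerate}
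\item There are natural isomorphisms
\[\cH(A(x,y),X)\cong H(U(x)/U(y),d),\qquad \cH^\circ(A(x,y),X)\cong H(U^\circ(x)/U^\circ(y),d).\]
\item For $x<y<z<x+1$ and $X\in\cH$, the $3$-periodic sequence
\begin{equation}\label{e:cycle}
\cdots\to A(x,y)\xrightarrow{1}A(x,z)\xrightarrow{1}A(y,z)\xrightarrow{\dd}A(x,y)\to\cdots
\end{equation}
becomes exact under both $\cH(-,X)$ and $\cH(X,-)$.
\item The monomials with $\pi c\leq c'\ll\pi c^\dagger$ form a basis of $\cH(A_c,A_{c'})$, and those with $\pi c\ll c'\leq\pi c^\dagger$ form a basis of $\cH^\circ(A_c,A_{c'})$. Any other monomial defining an element of one of these spaces is zero there.
\end{enumerate}
\end{lem}
\begin{proof}
A closed morphism $A(x,y)\to X$ has columns $(v,dv)$, with $v\in U(x)$ and $dv\in U(y)$. It is null-homotopic if and only if $v\in dU(x)+U(y)$. The same calculation applies to $\cJ$, proving (a). The first half of (b) is the homology sequence of
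\[0\to U(y)/U(z)\to U(x)/U(z)\to U(x)/U(y)\to0,\]
and passes to direct summands. The second half is dual.

For (c), take $X=A_{c'}$. Taking first columns identifies $\Pi$ with a basis of $(\KK\hG)^2$. If $\pi^{-1}c'=(u,v)$, then the elements $\dd^{-1}\pi$, $\pi$ and $\dd\pi$ lie in $U(z)$ exactly when $z\leq v-1$, $z\leq u$ and $z\leq v$ respectively. The homology of $U(x)/U(y)$ therefore has as basis those $\pi$ with $x\leq u<y\leq v<x+1$, and the other closed monomials vanish. For $U^\circ$ the condition becomes $x<u\leq y<v\leq x+1$.
\end{proof}

For $N\subseteq\partial\Sf$, let $\cH_N\subseteq\cH$ be the thick subcategory generated by the objects $A(x,y)$ with $x,y\in\widehat{N}$.

\begin{cor}\label{c:KS}
The category $\cH_N$ is Hom-finite and Krull--Schmidt. The radical morphisms $A_c\to A_{c'}$ are spanned by the monomials with $\pi c\neq c'$.
\end{cor}
\begin{proof}
Each element of $\Pi/\langle\dd\rangle=G$ contains at most one basis monomial of $\cH(A_c,A_{c'})$. Join the ends of each chord by a compact path in $\widetilde{\Sf}$. If $\pi$ is a basis monomial, then the corresponding translate of the first path meets the second, which happens for only finitely many elements of $G$. So $\cH_N$ is Hom-finite and, being idempotent complete, Krull--Schmidt.

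The monomials with $\pi c\ne c'$ span an ideal. It is nilpotent on each finite sum of chord objects, because the partial products of a non-zero product of such monomials are distinct basis elements. The quotient is semisimple, because the stabiliser of a chord in $\Pi$ has order at most two.
\end{proof}

The category $\cP/\cJ$ consists of finite-dimensional vector spaces graded by $\partial\Sf$. Since $t\in\cJ$, reduction modulo $\cJ$ gives a triangle functor $\bb$ from $\cH$ to the homotopy category of such spaces equipped with a square-zero endomorphism. Taking homology, we may view $\bb$ as the family of functors $\bb_xX=H(U(x)/U^\circ(x),d)$. Put
\[\cI=\ker\bb,\qquad \EE(X,Y)=\cI(X,\Sigma Y).\]
The morphisms killed by a triangle functor define an extriangulated substructure \cite[Lem.~2.7]{CKP}, so $(\cH_N,\EE)$ is extriangulated. By the long exact cohomology sequence, $\cI(X,Y)$ is the image of $\cH^\circ(X,Y)\to\cH(X,Y)$. In particular,
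\begin{equation}\label{e:cross}
\EE(A_c,A_{c'})\cong\cI(A_c,A_{c'})=\KK\{\pi:\pi c\ll c'\ll\pi c^\dagger\}.
\end{equation}
The inequalities here imply that the ends of $\pi c$ and $c'$ interlace on the circle.

\begin{thm}\label{t:CY}
For $X,Y\in\cH_N$ there is a bifunctorial isomorphism $\EE(X,Y)\cong\mathrm{D}\EE(Y,X)$.
\end{thm}
\begin{proof}
For central $z\in\hG$, let $\tr_z$ be the coefficient of $z$ in the sum of the diagonal entries of a matrix over $\KK\hG$. Then $\tr_z(ff')=\tr_z(f'f)$. For a closed endomorphism $f\in\cJ$ of $X=(U,d)$, put $\theta_X(f)=\tr_t(df)$. If $f=dh+hd$ with $h\in\cJ$, then $\theta_X(f)=2\tr_1(h)=0$. So $\theta_X$ is defined on $\cH^\circ(X,X)$. If $f\colon X\to Y$ and $f'\colon Y\to X$ are closed and one of them lies in $\cJ$, then $\theta_X(f'f)=\theta_Y(ff')$. We obtain a bifunctorial pairing
\[\cH^\circ(X,Y)\times\cH(Y,X)\to\KK,\qquad (f,f')\mapsto\theta_X(f'f).\]

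On a chord object, $\theta$ takes the value $2$ on $\dd$ and vanishes on all other monomials. By Lemma~\ref{l:hom}(c), the map $\pi\mapsto\dd\pi^{-1}$ is a bijection from the basis of $\cH^\circ(A_c,A_{c'})$ to that of $\cH(A_{c'},A_c)$. Hence the pairing is perfect on chord objects. By the five lemma, it is perfect on $\cH_N$.

It follows that the left and right kernels of the induced pairing of $\cH^\circ(X,Y)$ with $\cH^\circ(Y,X)$ are the kernels of the maps to $\cH(X,Y)$ and $\cH(Y,X)$. Thus $\cI(X,Y)\cong\mathrm{D}\cI(Y,X)$. Since $\Sigma^2=\mathrm{id}$, the result follows.
\end{proof}

A \emph{frame} is a finite subset $F\subseteq\partial\Sf$ which meets every boundary component and has at least four points. Thus $\cH_\MM$ is the directed union of the categories $\cH_F$, for frames $F\subseteq\MM$. Let $\cB_N$ be the additive closure of the objects $A(x,y)$ with $x<y$ consecutive in $\widehat{N}$. These objects correspond to the \emph{boundary segments} of $N$.

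\begin{lem}\label{l:frame}
Let $F$ be a frame and $X\in\cH_F$.
\begin{enumerate}
\item If $x\notin\widehat{F}$, then $\bb_xX=0$.
\item If no point of $\widehat{F}$ lies strictly between $x$ and $y$, then $\cH(A(x,y),X)\cong\bb_xX$.
\item The extriangulated category $\cH_F$ is Frobenius, with projective-injective objects $\cB_F$.
\end{enumerate}
\end{lem}
\begin{proof}
The object $X$ is a summand of some $(U,d)$ with $U$ a sum of objects $P_u$, $u\in\widehat{F}$. Then $U(x)=U^\circ(x)$ in case (a), and $U(y)=U^\circ(x)$ in case (b). Consequently a morphism of $\cH_F$ lies in $\cI$ if and only if it is killed by $\cH(\cB_F,-)$. So the objects of $\cB_F$ are projective, and right $\cB_F$-approximations are deflations. These exist by Hom-finiteness. The statement about injectives is dual.
\end{proof}

By this lemma and its dual, $\cB_\MM$ consists of projective-injective objects of $\cH_\MM$. It is also functorially finite, since each object has non-zero morphisms to or from only finitely many boundary segments.

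\begin{defn}
The \emph{cluster category} of $(\Sf,\MM)$ is the ideal quotient $\cC(\Sf,\MM)=\cH_\MM/(\cB_\MM)$.
\end{defn}

This category is extriangulated, with the same functor $\EE$, by \cite[Prop.~3.30]{NP}. For a frame $F$, the category $\cC(\Sf,F)$ is triangulated \cite[Cor.~7.4]{NP} and $2$-Calabi--Yau.

Recall that a full subcategory $\cT$ is \emph{weak cluster-tilting} if
\[\cT=\{X:\EE(\cT,X)=0\}=\{X:\EE(X,\cT)=0\},\]
and \emph{cluster-tilting} if it is also functorially finite. By the above, a subcategory of $\cC(\Sf,\MM)$ has either property if and only if its preimage in $\cH_\MM$ does. We therefore work in $\cH_\MM$. Accordingly, we now count boundary segments as arcs. They lie in every triangulation.

\section{Rigid objects and arcs}

We call an arc \emph{outer} if both ends are on the boundary, \emph{inner} if both are at punctures, and a \emph{radius} otherwise. The \emph{noose} of a radius is the loop at its boundary end which encloses it in a once-punctured monogon. Nooses are not arcs. Each noose encloses two radii, differing in their tag.

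A triangulation $\Delta$ of $(\Sf,F)$, for $F$ a frame, is \emph{admissible} if it contains such a pair of radii at every puncture. Any outer arc or radius lies in an admissible triangulation, since the remaining punctures can be joined to $F$ in its complement. Cutting along $\Delta$ decomposes $\Sf$ into triangles with vertices in $F$, where a side may be folded in half along a radius. These lift to a triangulation $\widetilde{\Delta}$ of $\widetilde{\Sf}$ with all vertices on the boundary. Its dual graph is a tree, so its edges have distinct ends and are determined by them. The stabiliser of an edge in $G$ has order two if the edge covers a radius, and is trivial otherwise.

Hence an outer arc $\gamma$ lifts to a chord $c$, unique up to $\Pi$ and with trivial stabiliser. We put $X_\gamma=A_c$. A radius $\gamma$ lifts to a path from some $x$ to the fixed point of an involution in $G$. This involution has a unique lift $s\in\hG$ with $s^2=t$, and we put
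\[X_\gamma=R^\pm(x,s)=(P_x,\pm s),\]
with sign $+$ for the plain tag and $-$ for the notched tag. Up to isomorphism, this does not depend on the lift. We call $(sx,x)$ a chord of $\gamma$; it is a lift of the noose. It is fixed by the involution $\varepsilon=s^{-1}\dd\in\Pi$, and the idempotents $\frac12(1\pm\varepsilon)$ give a decomposition
\[A(sx,x)=R^+(x,s)\oplus R^-(x,s).\]
The objects $X_\gamma$ are indecomposable by Corollary~\ref{c:KS}. By \eqref{e:cross}, the object $T=\bigoplus_{\gamma\in\Delta}X_\gamma$ is rigid. We view it as a sum of chord objects, one for each $G$-orbit of edges of $\widetilde{\Delta}$.

Let $Q_\Delta$ be the quiver with these orbits as vertices, an oriented $3$-cycle for each triangle of $\Delta$, and a loop $\varepsilon$ at each vertex covering a radius. Let $\Gamma_\Delta$ be its path algebra modulo the relations $\varepsilon^2=1$, and $a'a=0$ for consecutive arrows $a,a'$ of any one of these $3$-cycles.

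\begin{lem}\label{l:end}
There is an isomorphism $\Gamma_\Delta\cong\End_\cH(T)$, taking each $3$-cycle to a sequence isomorphic to \eqref{e:cycle}.
\end{lem}
\begin{proof}
Edges of $\widetilde{\Delta}$ do not interlace. By Lemma~\ref{l:hom}(c), a non-invertible basis monomial between them therefore rotates one edge forwards onto another about a common end. Two such rotations have non-zero composite exactly when they have the same pivot.

Choose a lift of each triangle, and monomials identifying its sides with the chosen chords. Send its $3$-cycle to \eqref{e:cycle}, and each loop to the involution fixing its chord. The relations hold. A rotation factors uniquely into rotations through successive corners of triangles. It passes from one corner to the next by crossing an edge, which inserts $\varepsilon$ exactly when this edge covers a radius. The monomials representing a given $G$-orbit of rotations are obtained from one of them, without repetition, by multiplying by the stabilisers of the source and target. Hence the paths containing no subpath $\varepsilon^2$ or $a'a$ map bijectively to the basis monomials.
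\end{proof}

\begin{prop}\label{p:adm}
The object $T$ is cluster-tilting in $\cH_F$.
\end{prop}
\begin{proof}
First suppose that $Y\in\cH_F$ and $\cH(T,Y)=0$. By Lemma~\ref{l:hom}(b), if $\cH(-,Y)$ vanishes on two sides of a triangle of chords, then it vanishes on the third. Since the graph $\widetilde{\Delta}$ is connected, it vanishes on all generators of $\cH_F$, and so $Y=0$.

Now let $X\in\cH_F$, and consider the right module $N=\cH(T,X)$ over $\Gamma=\Gamma_\Delta$. Sorting paths by their first arrow in a $3$-cycle shows that the radical of $\Gamma$ is a direct sum of left ideals $\Gamma a$ and $\Gamma a\varepsilon\cong\Gamma a$. Each $\Gamma a$ has a periodic projective resolution, whose maps are right multiplication by the successive arrows of the $3$-cycle containing $a$. By Lemma~\ref{l:hom}(b), $\Tor_1^\Gamma(N,\Gamma a)=0$. Hence $\Tor_2^\Gamma(N,\Gamma/\operatorname{rad}\Gamma)=0$, and there are morphisms $T_1\to T_0\to X$, with $T_i\in\add T$, inducing an exact sequence
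\[0\to\cH(T,T_1)\to\cH(T,T_0)\to N\to0.\]
Since $\Sigma T\cong T$, the induced morphism from the cone of $T_1\to T_0$ to $X$ is inverted by $\cH(T,-)$ and $\cH(T,\Sigma-)$. By the first paragraph it is an isomorphism. As $\cB_F\subseteq\add T$, the resulting triangle is a conflation. If $\EE(X,T)=0$, it splits and $X\in\add T$. Theorem~\ref{t:CY} gives the other orthogonality condition.
\end{proof}

Let $\Lambda_\Delta$ be the quotient of $\Gamma_\Delta$ by the vertices at boundary segments. This is the endomorphism algebra of $T$ in $\cC(\Sf,F)$. Replacing each generator $\varepsilon$ by the idempotent $\frac12(1+\varepsilon)$ identifies it with the skewed-gentle algebra which Qiu and Zhou associate to $\Delta$. We use their intersection number $\Int$, which counts crossings and conflicts of tags, and vanishes exactly on compatible pairs.

\begin{thm}[{\cite[Thm.~1.1, \S4, App.~A]{QZ}}]\label{t:QZ}
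Let $\cA_F$ be Amiot's cluster category of $(\Sf,F)$, a Hom-finite $2$-Calabi--Yau triangulated category.
\begin{enumerate}
\item Its indecomposable rigid objects are in bijection with the arcs other than boundary segments, in such a way that $\dim\Ext^1=\Int$. Triangulations correspond to basic cluster-tilting objects, and any two are connected by flips.
\item With suitable orientation conventions, the object of an admissible triangulation $\Delta$ has endomorphism algebra $\Lambda_\Delta$.
\item Any two admissible triangulations are connected by flips of outer arcs, and moves replacing the pair of radii in a once-punctured digon by the other pair.
\end{enumerate}
\end{thm}

A Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category with a cluster-tilting object $T$ becomes equivalent to $\operatorname{mod}\End(T)$ after factoring out $\add\Sigma T$ \cite{KR}. Moreover, the dimensions of its extension spaces are given by a formula involving only $\End(T)$-modules \cite[\S4]{AIR}. So Proposition~\ref{p:adm} yields a bijection
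\begin{equation}\label{e:transfer}
\indec\cA_F\longrightarrow\indec\cC(\Sf,F)\quad\text{preserving }\dim\Ext^1.
\end{equation}
After applying automorphisms $\varepsilon\mapsto-\varepsilon$ if necessary, it sends each non-boundary arc $\gamma\in\Delta$ to $X_\gamma$.

\begin{thm}\label{t:rigid}
The assignment $\gamma\mapsto X_\gamma$ extends to inner arcs, independently of $\MM$, so as to give a bijection from arcs of $(\Sf,\MM)$ to indecomposable rigid objects of $\cH_\MM$. Moreover, $\dim\EE(X_\gamma,X_\delta)=\Int(\gamma,\delta)$, and $\bb X_\gamma=0$ if $\gamma$ is inner.
\end{thm}
\begin{proof}
For each frame $F$, Theorem~\ref{t:QZ} and \eqref{e:transfer} give a bijection $\gamma\mapsto X^F_\gamma$ for $\cH_F$ satisfying the dimension formula, where $X^F_\gamma=X_\gamma$ for boundary segments. We must show that it does not depend on $F$.

We first claim that $X_\gamma^F\cong X_\gamma$ for outer arcs and radii. This holds on one admissible triangulation, so it suffices to propagate it along the moves of Theorem~\ref{t:QZ}(c). Suppose an outer arc $\gamma$ is flipped to $\delta$. Then $X_\delta$ is indecomposable and rigid, has no extensions with the unchanged arcs, and has an extension with $X_\gamma$ by \eqref{e:cross}. These properties characterise $X^F_\delta$.

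Suppose instead that radii $\gamma^\pm$ are replaced by $\delta^\pm$. Their objects are $R^\pm(x,s)$ and $R^\pm(x',s)$, where we may take $x<x'<s^{-1}x$. The morphism $1\colon R^\pm(x,s)\to R^\pm(x',s)$ lies in $\cJ$. It is not null-homotopic, since an equation $1=\pm(sh+hs)$ would require $s^{-1}$ to occur in $h$, whereas $s^{-1}x>x'$. As $\Sigma$ exchanges $R^+$ and $R^-$, we get $\EE(X_{\gamma^\pm},X_{\delta^\mp})\neq0$. But $\delta^\mp$ is the only arc compatible with the unchanged arcs and not with $\gamma^\pm$. This proves the claim.

Now let $F\subseteq F'$. Suppose that the two labellings agree on a triangulation of $(\Sf,F)$, and flip one of its arcs $\gamma$ to $\delta$. We have $X_\delta^F\cong X^{F'}_\beta$ for some arc $\beta$, compatible with the unchanged arcs but not with $\gamma$. Since the unchanged arcs include the boundary segments of $F$, the ends of $\beta$ lie in $F\cup\PP$, and so $\beta=\delta$. By connectedness under flips, the labellings agree on all arcs of $(\Sf,F)$.

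Taking the union over frames in $\MM$ gives the bijection. An inner arc has its object in $\cH_F$ for every frame $F\subseteq\partial\Sf$, so the last assertion follows from Lemma~\ref{l:frame}(a).
\end{proof}

In contrast to the case of discs, there are usually non-rigid indecomposable objects. The next lemma lets us exclude them.

\begin{lem}\label{l:fintype}
Let $\TT_0$ be a compatible set of arcs of $(\Sf,F)$, with which only finitely many arcs of $(\Sf,F)$ are compatible. If $X\in\cH_F$ is indecomposable and $\EE(X_\tau,X)=0$ for all $\tau\in\TT_0$, then $X$ is rigid.
\end{lem}
\begin{proof}
By \eqref{e:transfer} we may work in $\cA_F$, ignoring boundary segments. There the endomorphism algebra of any triangulation has the adjacency quiver as its quiver \cite{LF,KY}. Triangulations index the seeds of the surface cluster algebra \cite[Thm.~7.11]{FST}, and only finitely many contain $\TT_0$. By the finite type classification \cite{FZ}, one of these has a quiver whose full subquiver outside $\TT_0$ is a disjoint union $Q$ of Dynkin quivers.

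The Iyama--Yoshino reduction at $\TT_0$ is $2$-Calabi--Yau, and has the same extension spaces as the subcategory of objects having no extensions with $\TT_0$ \cite[\S4]{IY}. It has a cluster-tilting object whose endomorphism algebra is a quotient of $\KK Q$. Every indecomposable module over this quotient is $\tau$-rigid, since it is so over $\KK Q$ \cite[Lem.~2.1]{AIR}. Hence every indecomposable object of the reduction is rigid \cite[Thm.~4.1]{AIR}.
\end{proof}

\section{Cluster-tilting and triangulations}

Fix a triangulation $\TT$ of $(\Sf,\MM)$, and put $\cT=\add\{X_\tau:\tau\in\TT\}$. By Theorem~\ref{t:rigid}, every weak cluster-tilting subcategory has this form for a unique $\TT$. Although $\TT$ may be uncountable, its topology is captured by finitely many arcs, as we now explain.

Recall that two curves with marked ends cross if and only if they have lifts with interlacing ends in the universal cover of $\Sf\setminus\PP$, where punctures lift to ideal points.

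\begin{defn}
Let $F\subseteq\MM$ be a frame. Its \emph{cells} are the points of $F\cup\PP$ and the components of $\partial\Sf\setminus F$. A curve is \emph{short} if it is homotopic into one of these components. Two non-short arcs of $\TT$ are in the same \emph{class} if one is obtained from the other by sliding its ends within their cells, keeping the tags. A \emph{sample} of $\TT$ consists of two members of each class, or the only member if the class is a singleton.
\end{defn}

\begin{lem}\label{l:sample}
There are finitely many classes. If $\TT_0$ is a sample, then
\begin{enumerate}
\item a closed curve or inner arc crossing an arc of $\TT$ crosses an arc of $\TT_0$;
\item an arc compatible with $\TT_0$ and crossing no arc of $\TT$ lies in $\TT$.
\end{enumerate}
\end{lem}
\begin{proof}
Slide all ends to one chosen point in each cell. This creates no interlacing. So, apart from tags, the classes become distinct, non-contractible, pairwise non-crossing simple curves with ends in a finite set. Such a collection is finite.

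Crossing a closed curve or inner arc is unaffected by sliding along the boundary, which proves (a). For (b), we need only exclude a conflict of tags with a radius in $\TT\setminus\TT_0$. Its class has two members in $\TT_0$, with the same tag and different underlying curves. An arc compatible with both has that tag at the puncture.
\end{proof}

\begin{thm}\label{t:wct}
The subcategory $\cT$ is weak cluster-tilting if and only if $\TT$ is filling.
\end{thm}
\begin{proof}
Choose a sample $\TT_0$. If $\TT$ is filling, then so is $\TT_0$, which therefore cuts $\Sf$ into discs with at most one puncture. Let $X$ be indecomposable with $\EE(\cT,X)=0$. Choose a frame $F'\subseteq\MM$ containing the boundary ends of $\TT_0$, with $X\in\cH_{F'}$. Each of the discs contains only finitely many arcs of $(\Sf,F')$, so $X$ is rigid by Lemma~\ref{l:fintype}. Thus $X\cong X_\gamma$ for an arc $\gamma$ compatible with $\TT$, and $X\in\cT$ by maximality. By Theorem~\ref{t:CY}, $\cT$ is weak cluster-tilting.

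Conversely, let $\omega$ be an essential curve crossing no arc of $\TT$. We construct $0\neq Z\in\cH_\MM$ with $\cH(\cT,Z)=0=\cH(\cT,\Sigma Z)$. Then $\EE(\cT,Z)=0$ but $Z\notin\cT$, as required.
\medskip

\textit{Step 1: the object.} Extend $\TT_0$ to a triangulation for some frame in $\MM$. One of its arcs $\beta$ crosses $\omega$. If $\beta$ were inner, it would lie in $\TT$ by Lemma~\ref{l:sample}; so it has an end in $\MM$. Draw $\beta$, $\omega$ and the finitely many inner arcs of $\TT$ in minimal position. Follow $\beta$ from this end to its first meeting with $\omega$, go around $\omega$, and return. This gives an outer arc $\ell$ crossing no inner arc of $\TT$.

Since $\omega$ is essential, it represents a hyperbolic element of $G$. So $\ell$ lifts to a chord $(x,gx)$, where $g\in\hG$ has consecutive fixed points $\xi<\eta<\xi+1$ and $\xi<x<gx<\eta$. A lift of $\omega$ joins $\xi$ to $\eta$. As the limit set is nowhere dense, there is $y\in\widehat{\MM}$ with $\eta<y<\xi+1$, and then $gy<y$. For $\lambda\in\KK$, consider
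\[\varphi_\lambda=1+\lambda g\colon A(x,y)\to A(gx,y).\]
This is a radical morphism, so its cone $Z_\lambda$ is non-zero. It remains to find $\lambda$ such that $\cH(Y,\varphi_\lambda)$ is invertible for $Y=X_\tau$ and $Y=\Sigma X_\tau$, for all $\tau\in\TT$.
\medskip

\textit{Step 2: inner arcs.} Here $\bb Y=0$, so $\cH(Y,X_\ell)=\cI(Y,X_\ell)$. Since $\Sigma X_\ell\cong X_\ell$, this is isomorphic to $\EE(X_\tau,X_\ell)=0$. Lemma~\ref{l:hom}(b), applied to $x<gx<y$, shows that $\cH(Y,\varphi_0)$ is invertible. Taking determinants, so is $\cH(Y,\varphi_\lambda)$ for all but finitely many $\lambda$. We may thus fix $\lambda\neq0$ which works for all inner arcs of $\TT$.
\medskip

\textit{Step 3: the other arcs.} Now $Y$ is a summand of $A_e$ for a chord $e$ of $\tau$. Since $\tau$ does not cross $\omega$, no translate of $e$ separates $\xi$ from $\eta$. Writing $\pi e=(u,v)$, the basis of $\cH(A_e,A(x,y))$ therefore consists of monomials of two types, namely those with
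\[\xi<u\leq x<v<\eta\qquad\text{or}\qquad\eta<v\leq y<u+1<\xi+1.\]
For $\cH(A_e,A(gx,y))$, replace $x$ by $gx$. The map $\pi\mapsto\pi+\lambda g\pi$ respects types. On the first type $\pi\mapsto g\pi$ is a bijection between the bases, and on the second type $\pi\mapsto\pi$ is. Ordering each coset of $\langle g\rangle$ by powers of $g$, we see that $\cH(A_e,\varphi_\lambda)$ is a direct sum of triangular matrices with diagonal entries $\lambda$ or $1$. Hence it is invertible.
\end{proof}

To decide when $\TT$ is filling, we consider limits of arcs. These may degenerate, so we say that a tagged curve \emph{belongs to} $\TT$ if it is an arc of $\TT$, or is contractible, or is a noose both of whose radii are in $\TT$.

Given a class, lift one member to the universal cover of $\Sf\setminus\PP$. Its ends lie in distinct lifted cells $I$ and $J$, which we order by the boundary orientation. For marked points or punctures $x\in\overline{I}$ and $y\in\overline{J}$, let $\tau(x,y)$ be the tagged curve obtained by sliding the ends to $x$ and $y$. The class consists of the curves $\tau(x,y)$ for $(x,y)$ in some subset $\Omega\subseteq I\times J$.

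\begin{defn}
The class is \emph{bounded} if $\Omega\subseteq[x_0,x_1]\times[y_0,y_1]\subseteq\overline{I}\times\overline{J}$, where the \emph{bounding curves} $\tau(x_0,y_1)$ and $\tau(x_1,y_0)$ belong to $\TT$.
\end{defn}

\begin{lem}\label{l:limit}
If $\MM$ is complete, then every class is bounded.
\end{lem}
\begin{proof}
We may assume the class has at least two members. Let $x_0,y_0$ be the infima and $x_1,y_1$ the suprema of the coordinates of $\Omega$, taken among marked points. Since its members do not cross, $\Omega$ is totally ordered by the relation `$x\leq x'$ and $y\geq y'$'. Interlacing is defined by strict inequalities. So a pair of marked points or punctures interlacing $(x_1,y_0)$ also interlaces every sufficiently large element of $\Omega$.

Hence any curve crossing $\rho=\tau(x_1,y_0)$ crosses a member of the class. It follows that $\rho$ crosses no arc of $\TT$, and then that it does not cross itself. If $\rho$ is a noose, both its radii are compatible with $\TT$. If $\rho$ is a radius, its tag is shared by all arcs of $\TT$ at that puncture, as in the proof of Lemma~\ref{l:sample}. In every case $\rho$ belongs to $\TT$ by maximality. The argument for $\tau(x_0,y_1)$ is symmetric.
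\end{proof}

\begin{lem}\label{l:fill}
If every class is bounded for some frame $F$, then $\TT$ is filling.
\end{lem}
\begin{proof}
Enlarge $F$ to $F'$ by adding the boundary ends of a sample and of the bounding curves of each class. Extend the set of arcs of $\TT$ with ends in $F'\cup\PP$ to a triangulation of $(\Sf,F')$. Suppose that an essential curve $\omega$ crosses no arc of $\TT$, and let $\beta$ be an arc of the new triangulation crossing $\omega$. Then $\beta\notin\TT$, so $\beta$ crosses some $\tau\in\TT$ by Lemma~\ref{l:sample}(b).

If $\tau$ is short, then an end of $\beta$ lies strictly between the ends of $\tau$ in their cell. This is a point of $F'\setminus F$, and so is an end of a non-short curve belonging to $\TT$. That curve would cross $\tau$, which is impossible.

Thus $\tau=\tau(x,y)$ lies in a class, and a lift of $\beta$ interlaces $(x,y)$. It interlaces neither $(x_0,y_1)$ nor $(x_1,y_0)$, because $\beta$ does not cross the bounding curves. This forces both its ends into $[x_0,x_1]\cup[y_0,y_1]$. So by sliding its ends along the boundary, we can deform $\beta$ either to $\tau$ or to a point. In neither case does it cross $\omega$, a contradiction.
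\end{proof}

\begin{thm}\label{t:complete}
Every triangulation of $(\Sf,\MM)$ is filling if and only if $\MM$ is complete or $\Sf$ is a disc with at most one puncture.
\end{thm}
\begin{proof}
Such a disc has no essential curves, and the case of complete $\MM$ follows from Lemmas~\ref{l:limit} and \ref{l:fill}.

Suppose neither condition holds. Then some boundary component $C$ has a point $z\notin\MM$ such that the marked points of the interval $C\setminus\{z\}$ have no least or greatest element. Choose marked points $\cdots<a_2<a_1<b_1<b_2<\cdots$ in this interval, coinitial and cofinal among its marked points. The arcs parallel to the intervals $[a_i,b_i]$ are compatible, so they extend to a triangulation by Zorn's lemma. Any arc of this triangulation with an end on $C$ is enclosed by one of them, and hence is homotopic into $C$. So no arc of the triangulation crosses the essential curve parallel to $C$.
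\end{proof}

\section{Functorial finiteness}\label{s:ff}

We next determine when $\cT$ is cluster-tilting. For discs with finitely many two-sided accumulation points, this was done in \cite{GHJ} when these points are unmarked, and in \cite{CKP} when they are marked.

Take an arc, and slide one of its ends along the boundary while keeping the other fixed. We obtain tagged curves $\tau(y)$, indexed by the marked points $y$ in the universal cover of a boundary circle.

\begin{defn}\label{d:gapless}
The triangulation $\TT$ is \emph{gapless} if, for each such family and all marked points $a\leq b$, the set
\[\Omega=\{y\in[a,b]:\tau(y)\text{ belongs to }\TT\}\]
is either empty or has both a minimum and a maximum.
\end{defn}

Subdividing $[a,b]$ into cells, we see that $\TT$ is gapless if and only if, for every frame $F\subseteq\MM$, each class with an end in $F\cup\PP$ is bounded.

Suppose the fixed end is in $F\cup\PP$, and $y$ ranges over the closure of an open cell, lifted to $\RR$, on which $\tau(y)$ is an arc. Write $W_y$ for the corresponding object, which is $A(x,y)$ with $x$ fixed, or $R^\pm(y,s)$ with $s$ and the sign fixed. Then $\tau(y)$ belongs to $\TT$ if and only if $W_y\in\cT$. If $y$ is in the open cell and $y\leq y'$, then the identity matrix $W_y\to W_{y'}$ induces an isomorphism
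\begin{equation}\label{e:slide}
\cH(W_{y'},X)\xrightarrow{\sim}\cH(W_y,X)\qquad\text{for }X\in\cH_F.
\end{equation}
Indeed, $\cP(P_{y'},P_u)=\cP(P_y,P_u)$ for all $u\in\widehat{F}$, so the morphism complexes coincide.

\begin{lem}\label{l:fan}
If $\cT$ is contravariantly finite, then $\TT$ is a fan triangulation.
\end{lem}
\begin{proof}
Let $\gamma$ be an arc, and $T_0\to\Sigma X_\gamma$ a right $\cT$-approximation. If an outer arc $\tau\in\TT$ crosses $\gamma$, then $\cH(X_\tau,\Sigma X_\gamma)\neq0$, so there is a non-zero morphism $f\colon X_\tau\to T_0$. Since $\Sigma X_\tau\cong X_\tau$, we have $\cI(X_\tau,T_0)\cong\EE(X_\tau,T_0)=0$, and so $\bb f\neq0$. Thus $\tau$ has an end in the finite support of $\bb T_0$. Every arc which is not outer has an end in the finite set $\PP$.
\end{proof}

\begin{lem}\label{l:gap}
If $\cT$ is functorially finite, then $\TT$ is gapless.
\end{lem}
\begin{proof}
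By duality, it suffices to exclude a non-empty set $\Omega$ as in Definition~\ref{d:gapless} with no maximum. Choose a frame $F$ such that $F\cup\PP$ contains the fixed end and the image of $b$. Lowering $b$ and discarding an initial part of $\Omega$, we may assume that $\Omega$ lies in the open cell with upper end $b$. The curve $\tau(b)$ does not belong to $\TT$, so $W_b$ has an indecomposable summand $W\notin\cT$. A right $\cT$-approximation $T_0\to W$ is then radical. Choose $y\in\Omega$ so large that any lift in $[y,b]$ of an end of a summand of $T_0$ exceeds all elements of $\Omega$.

Let $c_z$ be the chord $(x,z)$ or $(sz,z)$ of $\tau(z)$. We regard morphisms between summands of chord objects as morphisms between the chord objects. The composite $f\colon W_y\to W_b\to W$ is then $1$ or $\frac12(1\pm\varepsilon)$, so it involves the basis monomial $1$. As $f$ factors through $T_0$, this monomial occurs in some composite $W_y\to X_\sigma\to W$ with $X_\sigma$ a summand of $T_0$.

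If $\sigma$ were inner, then by \eqref{e:slide} this composite would factor as the identity matrix $W_y\to W_b$ followed by a radical morphism. It could not then involve $1$, by Corollary~\ref{c:KS}. So $\sigma$ is not inner, and by the same corollary it has a chord $e\neq c_b$ with $c_y\leq e\leq c_b$.

If the fixed end is on the boundary, then $e=(x,v)$ with $y\leq v<b$, so $\sigma=\tau(v)$. If it is a puncture, then $e=(su,v)$ with $y<u,v\leq b$, and $e$ interlaces $c_y$. Since $\sigma$ does not cross $\tau(y)$, their lifts must meet at the fixed point of $s$. So $\sigma$ is a radius with the same tag as $\tau(y)$, we have $u=v<b$, and again $\sigma=\tau(v)$. In both cases $v\in\Omega$, contrary to the choice of $y$.
\end{proof}

\begin{prop}\label{p:ff}
If $\TT$ is a gapless fan triangulation, then $\TT$ is filling and $\cT$ is functorially finite.
\end{prop}
\begin{proof}
Let $X\in\cH_{F_0}$ for a frame $F_0\subseteq\MM$. A non-short arc either has an end in $F_0\cup\PP$, or crosses a boundary segment of $F_0$. Since $\TT$ is a fan triangulation, some finite set $E$ contains an end of every non-short arc of $\TT$. We may assume that each point of $E$ is such an end, and so is not strictly enclosed by a short arc of $\TT$. With respect to the frame $F=F_0\cup(E\cap\MM)$, every arc of $\TT$ is then short or has an end in $F\cup\PP$. As $\TT$ is gapless, all classes for $F$ are bounded. By Lemma~\ref{l:fill}, $\TT$ is filling.

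Short arcs have no non-zero morphisms to $X$, by Lemma~\ref{l:frame}. Only finitely many arcs of $\TT$ have both ends in $F\cup\PP$. The remaining arcs form finitely many classes $\{\tau(y):y\in\Omega\}$, each having an upper bound $y_1$ with $W_{y_1}\in\cT$. By \eqref{e:slide}, every morphism from a member of this class to $X$ factors through $W_{y_1}$. So all morphisms from $\cT$ to $X$ factor through $\add T_0$ for a single object $T_0\in\cT$. Hom-finiteness now gives a right $\cT$-approximation. Left approximations exist by duality.
\end{proof}

\begin{thm}\label{t:ct}
The subcategory $\cT$ is cluster-tilting if and only if $\TT$ is a gapless fan triangulation. If $\MM$ is complete, then every triangulation is gapless.
\end{thm}
\begin{proof}
The first assertion combines Lemmas~\ref{l:fan} and \ref{l:gap}, Proposition~\ref{p:ff} and Theorem~\ref{t:wct}. The second follows from Lemma~\ref{l:limit}.
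\end{proof}

\begin{eg}
Cluster-tilting subcategories always exist. Triangulate $(\Sf,F)$ for a frame $F\subseteq\MM$. In the disc cut off by each boundary segment of $F$, add all arcs incident with one chosen end of this segment. The result is a gapless fan triangulation.

On the other hand, mark every boundary point of a disc and let $\TT$ consist of all vertical chords. Then $\cT$ is weak cluster-tilting but not cluster-tilting, although no two arcs of $\TT$ meet. So excluding infinite leapfrogs, as in \cite[Defn.~4.1]{CKP}, does not suffice for general closed sets $\MM$.
\end{eg}

\section{Mutability}

Let $\cT$ be weak cluster-tilting, and let $\alpha\in\TT$ be an arc other than a boundary segment. Write $\cT'$ for the subcategory corresponding to $\TT'=\TT\setminus\{\alpha\}$. Following \cite[Defn.~5.1]{CKP}, we call $\cT$ \emph{mutable at $\alpha$} if there is a unique indecomposable $Y\not\cong X_\alpha$ such that $\add(\cT'\cup\{Y\})$ is weak cluster-tilting.

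\begin{thm}\label{t:mut}
The following are equivalent in $\cC(\Sf,\MM)$:
\begin{enumerate}
\item $\cT$ is mutable at $\alpha$;
\item some arc $\beta\notin\TT$ is compatible with $\TT'$;
\item $X_\alpha$ has a left $\cT'$-approximation which is an inflation;
\item $X_\alpha$ has a right $\cT'$-approximation which is a deflation.
\end{enumerate}
In this case $\beta$ is unique, and the mutation corresponds to the triangulation $\TT'\cup\{\beta\}$.
\end{thm}
\begin{proof}
Clearly (a) implies (b). Assume (b), so that $\EE(X_\beta,X_\alpha)\neq0$. A minimal generating set of this $\End(X_\alpha)$-module defines a conflation
\[X_\alpha^m\rightarrowtail E\twoheadrightarrow X_\beta\]
in $\cH_\MM$, with $m\geq1$ and radical first map. The long exact sequence gives $\EE(E,\cT)=0$, so $E\in\cT$. For a large frame $F$, this is a minimal presentation of $X_\beta$ by a cluster-tilting object of $\cC(\Sf,F)$. The two terms in a minimal presentation of a rigid object have no common summand \cite[Prop.~2.1]{DeK}, so $E\in\cT'$.

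Since $\EE(X_\beta,\cT')=0$, the inflation is a left $\cT'$-approximation. Hence $X_\alpha$ has a minimal left $\cT'$-approximation $f$, and $X_\beta\cong\operatorname{cone}(f)^m\oplus E'$ for some $E'\in\cT'$. As $f$ is not invertible, $m=1$ and $E'=0$. This proves (c), and shows that $\beta$ is unique. Consequently $\TT'\cup\{\beta\}$ is a triangulation. If an essential curve crossed none of its arcs, it would cross $\alpha$, since $\TT$ is filling. The Dehn twists of $\alpha$ about this curve would give infinitely many arcs as in (b), a contradiction. So (a) holds by Theorem~\ref{t:wct}.

Now assume (c), and let $X_\alpha\rightarrowtail E\twoheadrightarrow Y$ be the conflation. It does not split, so $Y\notin\cT$. The approximation property gives $\EE(Y,\cT')=0$, and so $\EE(E,Y)=0$ by Theorem~\ref{t:CY}. Any morphism $X_\alpha\to Y$ lifts to $E$, because $X_\alpha$ is rigid, and hence factors through the inflation. The long exact sequence now gives $\EE(Y,Y)=0$. By Theorem~\ref{t:rigid}, a summand of $Y$ outside $\cT$ provides the arc in (b). The equivalence with (d) is dual.
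\end{proof}

\begin{eg}
For weak cluster-tilting subcategories, the existence of approximations alone does not suffice. In $(\mathbb{D},\overline{\MM}_2)$, let $\alpha$ join the accumulation points, and triangulate each side of $\alpha$ by a leapfrog converging to it. There are no non-zero morphisms between $X_\alpha$ and $\cT'$, so both approximations exist, but (b) fails. Thus the approximation criterion of \cite[Thm.~5.3]{CKP} should be read with the cluster-tilting hypothesis under which it is stated in \cite[Thm.~3]{CKP}.
\end{eg}

\appendix
\section{Comparison with completed infinity-gons}

In this appendix we recover the category of \cite{CKP}. Let $\MM_{2n}$ be the cyclic union of $2n$ intervals, each ordered like $\ZZ$, and let $\cC_{2n}$ be its Igusa--Todorov category. Recall that $\PY_n$ is the Verdier quotient of $\cC_{2n}$ by the subcategory $\cD$ generated by arcs with both ends in the same even-numbered interval.

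Let $\MM\subseteq\MM_{2n}$ consist of the odd-numbered intervals and one point from each even-numbered interval. As a cyclically ordered set, $\MM$ is $\overline{\MM}_n$, and for a disc our construction depends only on the cyclic order. Let $\cA\subseteq\cC_{2n}$ be the additive closure of the arcs with ends in $\MM$.

\begin{thm}\label{t:compare}
The subcategory $\cA$ is closed under extensions, and there are extriangulated equivalences
\[\cC(\mathbb{D},\overline{\MM}_n)\simeq\cA\simeq(\PY_n,\EE_{\cD^\perp}).\]
\end{thm}
\begin{proof}
For a disc, $\hG=\langle t\rangle$. By definition \cite{IT}, $\cC_{2n}$ is the stable category of the Frobenius category of matrix factorisations $(U,d)$ on $\MM_{2n}$ with $d\in\cJ$, with scalars extended from $\KK[t]$ to $\KK[[t]]$. Its conflations are the sequences which split on the underlying objects $U$. Every object is a sum of chord objects, and the projectives are the sums of boundary segments. In particular, $\cA$ is closed under extensions.

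Extending scalars does not affect the calculation in Lemma~\ref{l:hom}. In both $\cC(\mathbb{D},\MM)$ and $\cA$, morphisms between chords are spanned by monomials. In both, $1\colon A(x,y)\to A(u,v)$ is non-zero exactly when there are marked points $p,q$ with $u<p<y$ and $v<q<x+1$. For the first category this follows from Lemma~\ref{l:hom}(c), and for the second it is \cite[Lem.~2.4.2]{IT}. For chords with ends in $\MM$, it makes no difference whether $p$ and $q$ are taken from $\MM$ or $\MM_{2n}$. Every object of $\cC(\mathbb{D},\MM)$ is a sum of chord objects, by Lemma~\ref{l:fintype} with $\TT_0=\varnothing$. So extension of scalars gives an additive equivalence $\cC(\mathbb{D},\MM)\to\cA$.

In both categories, an extension of $(U,d)$ by $(U',d')$ is realised by a differential $\left(\begin{smallmatrix}d'&f\\0&d\end{smallmatrix}\right)$ with $f\in\cJ$. It vanishes exactly when $f$ is null-homotopic. Hence the equivalence is extriangulated.

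Now restrict the quotient functor to $\cA\to\PY_n$. It is dense by \cite[Cor.~3.11]{PY}. If a non-zero morphism $A(x,y)\to A(u,v)$ as above factored through $\cD$, then either $[u,y]$ or $[v,x+1]$ would lie in one even-numbered interval. Such an interval contains only one point of $\MM$, so the restriction is faithful. It is full because the non-vanishing criterion above gives the same dimensions as those computed in \cite[Prop.~3.14]{PY}.

Finally, for arcs $\gamma,\delta\in\cA$, both $\Ext^1_{\cC_{2n}}(\gamma,\delta)$ and $\EE_{\cD^\perp}(\gamma,\delta)$ are one-dimensional if the arcs cross, and zero otherwise. The quotient functor maps the first onto the second; see \cite[Thm.~3.23]{CKP} and case (a) of its proof. Being a triangle functor, it also preserves realisations.
\end{proof}

The second equivalence uses no assumption on $\KK$. Since $\cC_{2n}$ is $2$-Calabi--Yau, the duality suggested in \cite[Rem.~3.25]{CKP} therefore holds over every field.

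\end{document}
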